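\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
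\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Structure of Banach--Lie Algebras\\ with Open Invariant Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we prove a structure theorem for all Banach--Lie algebras containing a pointed invariant convex cone with interior points. It applies in particular to every Banach--Lie group with a faithful semibounded unitary representation. Such a Lie algebra has three layers: a nilradical whose commutators are central, a Lie algebra with an invariant norm, and a subdirect product of weakly dense subalgebras of the classical and exceptional hermitian Lie algebras. No Cartan subalgebra, grading, involution or separability is assumed.

As a consequence, the Kostant--Vinberg Theorem extends to infinite dimensions. An infinite dimensional topologically simple Banach--Lie algebra with a proper open invariant cone carries an invariant norm, or it is a weakly dense subalgebra of $\mathfrak{sp}(\cH)$, $\mathfrak{pu}(\cH_+,\cH_-)$, $\mathfrak o^*(\cH)$ or $\mathfrak o(\R^2,\cH)$.
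\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

Let $G$ be a Banach--Lie group with Lie algebra $\g$. A unitary representation $\pi$ of $G$ is called {\it smooth} if its smooth vectors are dense. It is called {\it semibounded} if, moreover, the operators $i\,{\tt d}\pi(x)$ have a common upper bound for $x$ in some non-empty open subset of $\g$. The epigraph of $x\mapsto\sup\Spec(i\,{\tt d}\pi(x))$ is then an invariant convex cone with interior points in $\g\oplus\R$.

Neeb's theory of differentiable vectors \cite{Ne10a} provides the analytic basis for the study of these representations. In the introduction of that paper he surveys the main examples, which come from unitary groups of operator algebras, Heisenberg groups and hermitian Lie groups. He also raises the issue of structural obstructions to the existence of unitary representations. For the semibounded ones this leads to the following questions:
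\begin{description}
\item[\rm(1)] Which simple Banach--Lie algebras contain a proper open invariant convex cone?
\item[\rm(2)] How is a general Banach--Lie algebra with such a cone built up?
\item[\rm(3)] Are there Banach--Lie groups with faithful semibounded representations which are unrelated to the three known kinds of examples?
\end{description}

In finite dimensions the answers are classical. By the theorem of Kostant and Vinberg (\cite{Vi80}; see also \cite{Ol81}, \cite{Pa81}), a simple Lie algebra has a non-trivial invariant convex cone if and only if it is hermitian. The general structure theory goes back to Hilgert and Hofmann \cite{HH89} and is presented in \cite[Ch.~VII]{Ne00}. It rests on Levi decompositions and compactly embedded Cartan subalgebras, and neither is available for Banach--Lie algebras. The infinite dimensional theory, surveyed in \cite{Ne10b} and \cite{Ne20}, has therefore dealt with classes where extra structure is given in advance. Typical examples are Lie algebras with a root decomposition, and the hermitian Lie groups of \cite{Ne12}, whose description relies on Kaup's classification \cite{Ka83}. The lack of a general structure theory is pointed out in \cite{Ne20}.

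Our main result (Theorem~\ref{thm:main}) needs no such extra structure. It asserts that every Banach--Lie algebra with a pointed closed invariant convex cone with interior points has canonical closed ideals
\[ \n\subseteq\fr\subseteq\g \]
with the following properties. The ideal $\n$ is the largest nilpotent ideal, and $[\n,\n]$ is central. The quotient $\fr/\n$ has a continuous invariant norm. The points of $\g/\fr$ are separated by continuous homomorphisms with weak-$*$ dense range into finite dimensional simple hermitian Lie algebras and into the four series
\[ \mathfrak{sp}(\cH),\qquad \mathfrak{pu}(\cH_+,\cH_-),\qquad \mathfrak o^*(\cH),\qquad \mathfrak o(\R^2,\cH). \]
In particular, the Hilbert spaces are produced by the cone. In finite dimensions an invariant norm characterizes compact Lie algebras, so the three layers correspond to the three kinds of examples above. The answers to (1) and (3) are Corollaries~\ref{cor:simple} and \ref{cor:semibounded}. We do not decompose the layer $\fr/\n$ any further, and we do not assert that the extensions split.

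After some preliminaries in Section~\ref{sec:2}, we show in Section~\ref{sec:3} that elements of the cone generate automorphism groups of at most quadratic growth. The main difficulty is then to find algebraic elements, since a priori $\g$ need not contain a single non-zero ad-nilpotent element. In Section~\ref{sec:4} we start from one exponentially growing one-parameter group and construct, by a squaring iteration inside the cone, a decreasing sequence of almost nilpotent elements. In Section~\ref{sec:5} its limit gives an $\mathfrak{sl}_2$-triple in a strong closure of $\g$, then a JB-algebra, and finally an element $n$ for which $(\ad n)^2$ has rank one. In Section~\ref{sec:6} we pass from $n$ to a hermitian Lie algebra. Section~\ref{sec:7} treats the common kernel of the homomorphisms so obtained and completes the proof. We close in Section~\ref{sec:8} with two open problems.

Several ideas are borrowed. The calculus of elements with $(\ad y)^3=0$ is taken from Benkart \cite{Be77} (see also \cite{FGG07}). For euclidean Jordan algebras attached to nilpotent elements of finite dimensional invariant cones we refer to \cite{HNO94}. The passage from pure states to minimal projections follows the Gelfand--Naimark theorems of \cite{ASS78} and \cite{FR86}, and our monotone limit imitates the closed projections of \cite{Ak69}. Bernstein's inequality is applied as in the theory of hermitian operators \cite{Br71}. The algebraic classification which we use is that of finitary simple Lie algebras (\cite{Ba99}, \cite{BF10}).

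\section{Ordered Lie algebras and hermitian factors}\label{sec:2}

In this section we fix the terminology. All Lie algebras are real. {\it Invariant} means invariant under the group of {\it inner automorphisms}, which is generated by $e^{\ad\g}$. The letter $c$ denotes constants which may change from line to line.

\begin{defn}
(a) An {\it ordered Banach--Lie algebra} is a Banach--Lie algebra $\g$ with a closed invariant convex cone $C$ which has non-empty interior $W$ and is {\it pointed}, i.e., $C\cap-C=\{0\}$. We write $x\le y$ for $y-x\in C$.

(b) Fix $d\in W$. A {\it state} is a linear functional $\lambda$ with $\lambda(C)\subseteq[0,\infty[$ and $\lambda(d)=1$. The states form a weak-$*$ compact convex set $S\subseteq\g'$ which determines $C$, and
\[ \|x\|_d:=\max_{\lambda\in S}|\lambda(x)|=\min\{t\ge0: -td\le x\le td\} \]
is a continuous norm. Up to equivalence it does not depend on $d$. If a linear map $T$ preserves $C$, then $\|Tx\|_d\le\|Td\|_d\|x\|_d$.

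(c) We write $r(x)$ for the spectral radius of $\ad x$ on $\g_\C$ and put $U_x:=\frac12(\ad x)^2$. We call $x$ a {\it Jordan element} if $(\ad x)^3=0$. In this case $U_x=\lim_{t\to\infty}t^{-2}e^{t\ad x}$, so that
\begin{equation}\label{eq:pos}
U_xC\subseteq C.
\end{equation}
\end{defn}

\begin{defn}
(a) A {\it hermitian factor} is a Lie algebra of one of the following kinds.
\begin{description}
\item[\rm(H1)] A finite dimensional simple hermitian Lie algebra.
\item[\rm(H2)] Let $\cH$ be an infinite dimensional Hilbert space over $\K\in\{\R,\C,\bH\}$, and let $j$ be an operator with $j^*=j^{-1}=-j$, where $j\ne\pm i\one$ for $\K=\C$. Take all bounded operators which are skew for the form $(jv,w)$, modulo $\R i\one$ if $\K=\C$. For $\K=\R,\C,\bH$ this yields $\mathfrak{sp}(\cH)$, $\mathfrak{pu}(\cH_+,\cH_-)$ and $\mathfrak o^*(\cH)$, respectively.
\item[\rm(H3)] The Lie algebra $\mathfrak o(\R^2,\cH)$ of all bounded operators on $\R^2\oplus\cH$ which are skew for the quadratic form $(u,w)\mapsto\|w\|^2-\|u\|^2$. Here $\cH$ is an infinite dimensional real Hilbert space.
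\end{description}
A hermitian factor $\h$ is the dual of a Banach space $\h_*$, by trace duality. Its bracket is separately weak-$*$ continuous, and its only weak-$*$ closed ideals are $\{0\}$ and $\h$.

(b) A {\it hermitian representation} of an ordered Banach--Lie algebra is a continuous homomorphism into a hermitian factor which has weak-$*$ dense range and maps $C$ into a pointed closed invariant convex cone.
\end{defn}

For a Jordan element $y$ and any $x$, the operators $A=\ad y$ and $X=\ad x$ satisfy
\begin{equation}\label{eq:jordan}
A^2XA=AXA^2,\qquad A^2XA^2=0,\qquad U_{U_yx}=U_yU_xU_y
\end{equation}
(\cite{Be77}, \cite{FGG07}). We also recall the relevant form of Morozov's Lemma.

\begin{lem}\label{lem:morozov}
Let $p$ be a non-zero Jordan element of a Lie algebra $\m$ with $U_pd=p$, and put $h:=[d,p]$. Then $d=q+d'$, where $(p,h,-q)$ is an $\mathfrak{sl}_2$-triple and $[p,d']=0$. As a module for this triple, $\m$ is a direct sum of simple modules of dimension at most $3$.
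\end{lem}

\begin{proof}
Put $P=\ad p$ and $H=\ad h$. Then $[h,p]=2p$ and $[\ad d,P^{k+1}]=(k+1)(H-k)P^k$. Hence $H-k$ maps $\ker P\cap\im P^k$ into $\ker P\cap\im P^{k+1}$, so that $H(H-1)(H-2)=0$ on $\ker P$. As $(H+2)d\in\ker P$, there is $d'\in\ker P$ with $(H+2)(d-d')=0$. This gives $q$. Since $P^k$ embeds $\ker P^{k+1}/\ker P^k$ into $\ker P$, the operator $H$ is algebraic. Therefore $\ad q$ is nilpotent and the module is locally finite. The last assertion now follows from $P^3=0$.
\end{proof}

In this situation we write $\m^k$, $-2\le k\le2$, for the eigenspaces of $\ad h$. Then
\begin{equation}\label{eq:grading}
\ker\ad p\subseteq\m^0+\m^1+\m^2,\qquad \m^1+\m^2\subseteq[p,\m],\qquad U_qp=q.
\end{equation}
The elements of $\m^{\pm2}$ are Jordan elements, and $U_pU_q$ and $U_qU_p$ are the projections onto $\m^2$ and $\m^{-2}$.

\section{Growth estimates}\label{sec:3}

In this section $\g$ is an ordered Banach--Lie algebra and $d\in W$. All our estimates come from the following inequality.

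\begin{lem}\label{lem:key}
Let $u,w\in C$ with $w\le Ku$, and let $\lambda$ be a positive functional. Then
\[ \lambda([u,w])^2\le 2K\,r(u)^2\,\lambda(u)\,\lambda(w). \]
\end{lem}

\begin{proof}
The function $f(t)=\lambda(e^{t\ad u}w)$ is entire of exponential type at most $r(u)$, and $0\le f\le K\lambda(u)$ on $\R$. Bernstein's inequality (\cite[Thm.~11.1.2]{Bo54}) gives $|f''|\le r(u)^2K\lambda(u)$ on $\R$. Since $f\ge0$, Taylor's formula implies $f'(0)^2\le2f(0)\sup_\R|f''|$.
\end{proof}

\begin{lem}\label{lem:entire}
Let $\delta>0$, and let $f$ be entire of exponential type at most $\delta$ with $|f(t)|\le(1+\delta|t|)^2$ on $\R$. Then $|f^{(k)}(0)|/k!\le c(\delta/2)^k$ for all $k$, with an absolute constant $c$.
\end{lem}

\begin{proof}
We may assume $\delta=1$. The function $f(\zeta)\zeta^{-2}\sin^2\zeta$ has type at most $3$ and is bounded by $4$ on $\R$. Hence it is bounded by $4e^{3|\Im\zeta|}$ on $\C$ (\cite[Thm.~6.2.4]{Bo54}). Now apply Cauchy's estimates to $f$ on the circle $|\zeta|=2$.
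\end{proof}

\begin{lem}\label{lem:growth}
For $y\in C$, $x,w\in\g$, $t\in\R$ and $\lambda\in S$ we have:
\begin{description}
\item[\rm(i)] $\|e^{t\ad y}w\|_d\le(1+r(d)\|y\|_d|t|)^2\|w\|_d$.
\item[\rm(ii)] $\|[y,w]\|_d\le c(\|y\|_d+r(y))\|w\|_d$.
\item[\rm(iii)] $\|[x,w]\|_d\le c\|x\|\,\|w\|_d$.
\item[\rm(iv)] $\|\lambda\circ\ad y\|^2\le c\|y\|_d\,\lambda(y)$.
\end{description}
\end{lem}

\begin{proof}
(i) Put $\lambda_t=\lambda\circ e^{t\ad y}$ and $f(t)=\lambda_t(d)>0$. As $\lambda_t(y)=\lambda(y)\le\|y\|_d$, Lemma~\ref{lem:key} with $u=d$ yields $f'(t)^2\le2r(d)^2\|y\|_d^2f(t)$. Thus $\sqrt{f(t)}\le1+r(d)\|y\|_d|t|$. This is (i) for $w=d$, which suffices because $e^{t\ad y}$ preserves $C$.

(ii) Apply Lemma~\ref{lem:entire} to $\lambda(e^{t\ad y}w)$, with any $\delta>r(d)\|y\|_d+r(y)$.

(iii) Apply (ii) to $x+\|x\|_dd$ and to $\|x\|_dd$.

(iv) If $\|x\|$ is small, then $u=d+x\ge d/2$, so that $y\le2\|y\|_du$. Lemma~\ref{lem:key} gives $\lambda([d+x,y])^2\le c\|y\|_d\lambda(y)$ for all $x$ in a fixed ball around $0$.
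\end{proof}

The given norm on $\g$ may have little to do with the order. We correct this by a completion.

\begin{prop}\label{prop:completion}
The Lie algebra $\g$ embeds continuously as a dense subalgebra into an ordered Banach--Lie algebra $\tilde\g$ which has the same states and satisfies
\begin{equation}\tag{N}
\|y\|\le c(\|y\|_d+r(y))\quad\mbox{ for all }\quad y\ge0.
\end{equation}
\end{prop}

\begin{proof}
Let $E$ be the completion of $(\g,\|\cdot\|_d)$ and $E_+$ the closure of $C$ in $E$. This is the pointed cone defined by $S$. By Lemma~\ref{lem:growth}(iii), $x\mapsto(x,\ad x)$ maps $\g$ continuously into $E\times B(E)$. The closure $\tilde\g$ of the image is a Banach--Lie algebra for $[(x,A),(x',A')]=(Ax',[A,A'])$. For $(x,A)\in\tilde\g$ and $w\in\g$ we have $Aw=-(\ad w)x$, so we may view $\tilde\g$ as a subspace of $E$. The operator $e^A$ preserves $E_+$ because it is a norm limit of inner automorphisms of $\g$. Hence $\tilde\g\cap E_+$ is invariant, and $d$ is an interior point of it. Finally, (N) is Lemma~\ref{lem:growth}(ii) for $\tilde\g$.
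\end{proof}

\begin{lem}\label{lem:taylor}
Suppose that $\g$ satisfies {\rm(N)}.
\begin{description}
\item[\rm(i)] Every inner automorphism $g$ satisfies $\|g\|\le c(1+\|gd\|_d)$.
\item[\rm(ii)] Let $y\in C$ with $\|y\|_d\le K$ and $r(y)\le\delta$, where $0<\delta\le1$. Then $\|y\|=O(1)$, $\|(\ad y)^3\|=O(\delta)$ and
\begin{equation}\label{eq:taylor}
e^{t\ad y}=\one+t\ad y+t^2U_y+O(\delta|t|^3)\quad\mbox{ for }\quad|t|\le1/\delta.
\end{equation}
Moreover, $U_yd\ge-O(\delta^{1/2})d$. The implied constants depend only on $\g$, $C$, $d$ and $K$.
\end{description}
\end{lem}

\begin{proof}
(i) For $w\in C$ we have $\|gw\|\le c(\|gd\|_d\|w\|_d+r(w))$. The unit ball of $\g$ consists of differences of elements from a bounded subset of $C$.

(ii) By (i) and Lemma~\ref{lem:growth}(i), $\|e^{t\ad y}\|\le c(1+|t|)^2\le c\delta^{-2}(1+\delta|t|)^2$. Lemma~\ref{lem:entire} gives $\|(\ad y)^k\|/k!\le c2^{-k}\delta^{k-2}$, which proves the bound for $(\ad y)^3$ and \eqref{eq:taylor}. For the last assertion use $t^{-2}e^{t\ad y}d\ge0$ with $t=\delta^{-1/2}$.
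\end{proof}

\section{Approximate Jordan elements}\label{sec:4}

In this section we assume that $\g$ satisfies (N), and we rescale $d$ so that $r(d)\le1$. For a Jordan element $y$, the element $U_yd$ plays the role of the square of $y$. The next lemma corresponds to the inequality $a^4-3a^2+2a=a(a+2)(a-1)^2\ge0$ for $a\ge0$.

\begin{lem}\label{lem:quartic}
For $y$ as in Lemma~{\rm\ref{lem:taylor}(ii)} we have
\[ U_{U_yd}\,d-3U_yd+2y\ge-O(\delta^{1/6})\,d. \]
\end{lem}

\begin{proof}
Put $A=\ad y$, $D=\ad d$ and $b=2y+U_yd$. If $A^3=0$, then \eqref{eq:jordan} gives
\[ Ab=A^2Db=0,\quad ADy=-2U_yd,\quad ADU_yd=-2U_yU_dy,\quad U_yU_dU_yd=U_{U_yd}\,d. \]
In the free Lie algebra on $y$ and $d$, these identities therefore hold modulo the ideal generated by the range of $(\ad y)^3$. Consequently they hold in our situation with an error $O(\delta)$. For $1\le t\le1/\delta$, we multiply \eqref{eq:taylor} with $e^{D/t}=\one+t^{-1}D+t^{-2}U_d+O(t^{-3})$ and obtain
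\begin{align*}
e^{tA}e^{D/t}b&=b+ADb+U_yU_db+O(t^{-1}+\delta t^3)\\
&=2y-3U_yd+U_{U_yd}\,d+O(t^{-1}+\delta t^3).
\end{align*}
Since $b\ge-O(\delta^{1/2})d$, the left hand side is at least $-O(\delta^{1/2}t^2)d$. Now take $t=\delta^{-1/6}$.
\end{proof}

\begin{prop}\label{prop:sequence}
Let $\fa\subseteq\g$ be a closed ideal, and suppose that $\Spec(\ad x)\not\subseteq i\R$ for some $x\in\fa+\R d$. Then there is a bounded decreasing sequence $(p_k)$ in $C\cap(\fa+\R d)$ with
\[ \|p_k\|_d\ge\tfrac14,\qquad\|(\ad p_k)^3\|\to0,\qquad\|U_{p_k}d-p_{k+1}\|\to0. \]
\end{prop}

\begin{proof}
{\bf Step 1:} We first choose initial values. After replacing $x$ by $-x$ if necessary, there is $s>0$ with $\|e^{t\ad x}\|\ge e^{st}$ for $t\ge0$. By Lemma~\ref{lem:taylor}(i), the curve $z(t)=e^{t\ad x}d$ in $d+\fa$ satisfies $\|z(t)\|_d\ge c^{-1}e^{st}-1$. By Gronwall's Lemma, there are arbitrarily large $t$ with $\|[x,z(t)]\|_d\ge\frac s2\|z(t)\|_d$. Normalizing these $z(t)$, we obtain $w_m\in C\cap(\fa+\R d)$ with
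\[ \|w_m\|_d=1,\qquad r(w_m)\to0,\qquad\|[w_m,x]\|_d\ge s/2. \]

Suppose that $\|U_{w_m}d\|_d\to0$ along a subsequence, and fix $t>0$. By \eqref{eq:taylor}, the sum of the two positive elements $e^{\pm t\ad w_m}d$ tends to $2d$ with respect to $\|\cdot\|_d$. Hence $\|e^{\pm t\ad w_m}x\|_d\le2\|x\|_d+o(1)$. Taking the difference and using \eqref{eq:taylor} again, we get $ts\le4\|x\|_d$, which is false for large $t$.

Thus $\liminf\|U_{w_m}d\|_d>0$. We may therefore fix $\sigma_1>0$ such that $\|U_{\sigma_1w_m}d\|_d\ge\sigma_1+3$ for all large $m$. We put $K=\sigma_1+2$.

{\bf Step 2:} Let $\delta_0>0$ be sufficiently small in terms of $K$, and put $\delta_{k+1}=\delta_k^{4/3}$ and $t_k=\delta_k^{-2/3}$. Fix a large $m$ with $r(\sigma_1w_m)\le\delta_0$. For $0\le\sigma\le\sigma_1$ define
\[ y_0=\sigma w_m,\qquad y_{k+1}=t_k^{-2}\,e^{t_k\ad y_k}d. \]
Each $y_k$ lies in $C\cap(\fa+\R d)$, depends continuously on $\sigma$, and satisfies $r(y_k)\le\delta_k$. If $\|y_k\|_d\le K$, then \eqref{eq:taylor} gives
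\begin{equation}\label{eq:square}
y_{k+1}=U_{y_k}d+O(\delta_k^{1/3}).
\end{equation}

Let $\Sigma$ be the closed set of those $\sigma$ for which $\|y_k\|_d\le K$ for all $k$. By \eqref{eq:square} and Step~1, $\sigma_1\notin\Sigma$. For $\sigma\in\Sigma$, Lemma~\ref{lem:quartic} and \eqref{eq:square} show that the differences $\Delta_k=y_{k+1}-y_k$ satisfy
\[ \Delta_k\le\tfrac12\Delta_{k+1}+c\,\delta_k^{1/6}d. \]
As the sequence $(\Delta_k)$ is bounded, iteration leads to
\begin{equation}\label{eq:monotone}
y_{k+1}\le y_k+\eps_kd,\qquad\eps_k:=2c\,\delta_k^{1/6}.
\end{equation}
Since $\delta_0$ is small, we have $\sum_k\eps_k\le1$ and $t_k\ge4$. In particular, $\|y_k\|_d\le K-1$ for all $k$ whenever $\sigma\in\Sigma$.

{\bf Step 3:} Lemma~\ref{lem:growth}(i) gives $\|y_{k+1}\|_d\le(t_k^{-1}+\|y_k\|_d)^2$ for every $\sigma$. So once $\|y_k\|_d\le\frac14$, this bound persists for all larger indices. It follows that $0\in\Sigma$. It also follows that any $\sigma\in\Sigma$ with $\|y_k\|_d<\frac14$ for some $k$ is an interior point of $\Sigma$ in $[0,\sigma_1]$. By connectedness $\Sigma$ is not open, so there is $\sigma\in\Sigma$ with $\|y_k\|_d\ge\frac14$ for all $k$. For this $\sigma$, the elements $p_k=y_k+\sum_{l\ge k}\eps_ld$ have the required properties by \eqref{eq:square}, \eqref{eq:monotone} and Lemma~\ref{lem:taylor}(ii).
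\end{proof}

\section{Strong closures and extremal elements}\label{sec:5}

In this section we enlarge $\g$ so that bounded monotone sequences converge. We then produce an element $n$ for which $U_n$ has range $\R n$.

\begin{defn}
Let $\g$ be an ordered Banach--Lie algebra. The span $M$ of $S$ in $\g'$ is the dual of $(\g,\|\cdot\|_d)$. We write $\|\cdot\|_d$ for the corresponding norm on $M$ and $\|\cdot\|$ for the norm of $\g'$. We consider $\g$ as a subspace of the dual $M'$ of $(M,\|\cdot\|_d)$, and we write $\lambda(y)$ for the pairing of $\lambda\in M$ with $y\in M'$. Define $\lambda.y\in\g'$ by
\[ (\lambda.y)(x):=-(\lambda\circ\ad x)(y). \]
For $y\in\g$ this is $\lambda\circ\ad y$. The {\it strong topology} on $M'$ is given by the seminorms $|\lambda(y)|+\|\lambda.y\|$, $\lambda\in M$. Let $B$ be the strong closure of the unit ball of $\g$. We put $\g^s:=\bigcup_{t>0}tB$, normed so that $B$ is the unit ball. The functionals on $\g^s$ defined by elements of $M$ are called {\it normal}.
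\end{defn}

\begin{prop}\label{prop:strong}
With the cone defined by $S$, the space $\g^s$ is an ordered Banach--Lie algebra which contains $\g$ as a subalgebra and has $d$ in the interior of its cone. Its bracket is jointly strongly continuous on bounded sets, and the space of normal functionals is invariant under $\ad\g^s$.

A bounded net $(x_\alpha)$ in $\g$ converges strongly in $\g^s$ whenever $x_\alpha-x_\beta=b^+_{\alpha\beta}-b^-_{\alpha\beta}$, where the $b^\pm_{\alpha\beta}\in C$ are bounded and $\lambda(b^\pm_{\alpha\beta})\to0$ for every $\lambda\in S$.
\end{prop}

\begin{proof}
A strong Cauchy net $(y_\alpha)$ in $B$ has a weak-$*$ limit $y\in M'$. The norm limit of $\lambda.y_\alpha$ coincides with its pointwise limit $\lambda.y$. So $B$ is strongly complete, and hence $\g^s$ is a Banach space. The last assertion now follows from Lemma~\ref{lem:growth}(iv).

For $y\in B$, passage to the limit gives
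\[ |\lambda(y)|\le\|\lambda\|,\qquad\|\lambda.y\|\le c\|\lambda\|,\qquad\|\lambda.y\|_d\le c\|\lambda\|_d, \]
the last inequality by Lemma~\ref{lem:growth}(iii). In particular $\lambda.y\in M$, and we define $[y,z]\in M'$ by $\lambda([y,z])=(\lambda.y)(z)$. The first two inequalities show that $(\lambda.y)(z)\in\R$ and $(\lambda.y).z\in\g'$ are jointly continuous on $B\times B$. Therefore the relation $\lambda.[y,z]=(\lambda.y).z-(\lambda.z).y$ extends from $\g$ to $\g^s$, and the bracket is jointly strongly continuous on $B\times B$. By density, it is a Lie bracket with $[B,B]\subseteq cB$.

If a bounded net $(x_\alpha)$ in $\g$ converges strongly to $y$, then $\lambda\circ e^{\ad x_\alpha}$ converges in $\g'$ to $\lambda\circ e^{\ad y}\in M$. The latter is thus positive for $\lambda\in S$, so the cone is invariant. It is clearly closed and pointed, and it contains $d+\eps B$ for small $\eps>0$.
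\end{proof}

We apply this construction twice, with Proposition~\ref{prop:completion} in between:
\begin{equation}\label{eq:chain}
\g\ \subseteq\ \m:=\g^s\ \subseteq\ \tilde\m\ \subseteq\ \fM:=(\tilde\m)^s.
\end{equation}
A state of $\g$ is extended to $\m$ as a normal functional, to $\tilde\m$ by continuity, and to $\fM$ again as a normal functional.

\begin{thm}\label{thm:extremal}
Under the assumptions of Proposition~{\rm\ref{prop:sequence}}, there exist a state $\phi$ of $\g$ with $\phi(\fa)\ne\{0\}$ and a non-zero $n\in\fM$ such that
\[ U_nx=\phi(x)\,n\quad\mbox{ for all }\quad x\in\fM. \]
\end{thm}

\begin{proof}
{\bf Step 1:} By Proposition~\ref{prop:strong}, the sequence $(p_k)$ converges strongly to some $p\in\m$, and $0\le p\le p_k$. The non-empty compact sets $\{\lambda\in S:\lambda(p_k)\ge\frac14\}$ decrease, so $p\ne0$. By strong continuity, $(\ad p)^3=0$ and $U_pd=p$, and $\|(\ad p_k)^3\|\to0$ also holds on $\m$. We use the notation of Lemma~\ref{lem:morozov}. From $U_dp=\frac12[d,h]=q+\frac12[d',h]$ and \eqref{eq:grading} we get
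\begin{equation}\label{eq:q}
d\in q+\m^0+\m^1+\m^2,\qquad U_dp\in q+\m^1+\m^2.
\end{equation}

Let $F$ be the convex set of all $\phi\in S$ vanishing on $\m^k$ for $k\ne-2$. It is not empty, because it contains $\lambda(p)^{-1}\lambda\circ U_p$ for each $\lambda\in S$ with $\lambda(p)>0$. For $\phi\in F$ we have $\phi(p)=0$ and $\phi(U_dp)=\phi(q)=1$. As $U_dp$ is the strong limit of the elements $U_dp_k\in\fa$, no $\phi\in F$ vanishes on $\fa$.

{\bf Step 2:} We show that $F$ is weak-$*$ closed in $\g'$. Put $b_k=p_k-p\ge0$. Lemma~\ref{lem:key}, applied in $\m$ with $u=p_k$ and $w=p$, gives $\|[p,b_k]\|_d\to0$. Since $\phi=\phi\circ U_qU_p$ for $\phi\in F$, Lemma~\ref{lem:growth}(iii) implies that $\phi(b_k)\to0$ uniformly on $F$. For $|t|\le1$ we also have
\[ 0\le\tfrac12\phi(e^{t\ad d}b_k+e^{-t\ad d}b_k)\le\phi(b_k)+t^2\phi(U_db_k)+ct^4. \]
Hence there is a sequence $\eta_k\to0$ such that
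\[ \phi(p_k)\le\eta_k\quad\mbox{ and }\quad\phi(U_dp_k)\ge1-\eta_k\qquad\mbox{ for all }\phi\in F. \]
These conditions only involve elements of $\g$, so they hold for every $\phi$ in the closure of $F$. Such a $\phi$ therefore satisfies $\phi(p)=0$ and $\phi(U_dp)\ge1$.

For $x\in\m$, the non-negative function $\phi(e^{t\ad x}p)$ vanishes at $t=0$. Thus $\phi$ vanishes on $[p,\m]\supseteq\m^1+\m^2$. Writing $\phi_k$ for the composition of $\phi$ with the projection onto $\m^k$, we see that
\[ \phi\circ e^{t\ad h}=\phi_0+e^{-t}\phi_{-1}+e^{-2t}\phi_{-2} \]
is positive for all $t$. So $\phi_0$ is positive, and $\phi_0(d)=1-\phi(U_dp)\le0$ by \eqref{eq:q}. This forces $\phi_0=0$. Then $\phi_{-1}$ is positive with $\phi_{-1}(d)=0$, so that $\phi_{-1}=0$. We conclude that $\phi\in F$.

{\bf Step 3:} The grading extends to $\tilde\m$. Its top component $J=\tilde\m^2$ is a Jordan algebra with unit $p$ and
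\[ a^2=U_aq,\qquad\{a,b,a\}=U_aU_qb \]
(\cite{Be77}, \cite{FGG07}). We endow it with the order of $\tilde\m$ and claim that it is a JB-algebra.

From $a=U_pU_qa$, $U_pd=p$ and \eqref{eq:pos} we get $\pm a\le\|U_qa\|_d\,p$. So $p$ is an order unit, and its order unit norm satisfies $\|a\|_p\le c\|a\|$. Conversely, $a+\|a\|_pp$ is positive and ad-nilpotent, so (N) yields $\|a\|\le c\|a\|_p$. Hence $J$ is a complete order unit space. By \eqref{eq:pos}, the element $q=U_qp$ and all squares are positive, and the maps $b\mapsto\{a,b,a\}$ preserve positivity. For $-p\le a\le p$ we therefore have $a^2\ge0$ and
\[ 2(p-a^2)=\{p-a,p+a,p-a\}+\{p+a,p-a,p+a\}\ge0. \]
These properties characterize unital JB-algebras (\cite[Prop.~3.1.6]{HS84}).

{\bf Step 4:} By Step~2, $F$ has an extreme point $\phi$. We claim that the state $\psi=\phi\circ U_q$ of $J$ is pure. Suppose that $\psi=\frac12(\psi'+\psi'')$ with states $\psi',\psi''$. The positive functional $\phi'=\psi'\circ U_p$ on $\m$ satisfies
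\[ \phi'(x)^2\le\psi'((U_px)^2)\le2\phi(U_qU_{U_px}\,q). \]
So it is strongly continuous on bounded sets, and hence it is the normal extension of its restriction to $\g$. Thus $\phi'\in F$, and likewise $\phi''=\psi''\circ U_p\in F$. Their mean is $\phi\circ U_qU_p=\phi$, so $\phi'=\phi''$. As $U_p\m$ is dense in $J$, we get $\psi'=\psi''$.

{\bf Step 5:} We use the following standard facts on JB-algebras (\cite[Chs.~2 and 5]{AS03}). The support $s\in J^{**}$ of the pure state $\psi$ satisfies $\psi(s)=1$ and $\{s,b,s\}=\psi(b)s$ for $b\in J$. By Kaplansky's Density Theorem, some net $(a_\alpha)$ in the unit ball of $J$ converges to $s$ for all seminorms $\lambda(a^2)^{1/2}$, where $\lambda$ is a positive functional on $J$. On bounded sets, the Jordan product is jointly continuous for these seminorms.

Let $b^\pm_{\alpha\beta}\in J$ be the positive and negative parts of $a_\alpha-a_\beta$. For every state $\lambda$ of $\tilde\m$ we have
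\[ \lambda(b^\pm_{\alpha\beta})^2\le\lambda(p)\,\lambda((a_\alpha-a_\beta)^2)\to0. \]
By Proposition~\ref{prop:strong}, $(a_\alpha)$ converges strongly to some $n\in\fM$. It is non-zero because $\phi(U_qn)=\psi(s)=1$. For $a\in J$, the grading shows that $U_a=U_aU_qU_p$. For $x\in\tilde\m$ and every state $\lambda$ of $\tilde\m$ this leads to
\[ \lambda(U_nx)=\lim_\alpha\lambda(\{a_\alpha,U_px,a_\alpha\})=\psi(U_px)\lambda(n)=\phi(x)\lambda(n). \]
So $U_nx=\phi(x)n$ on $\tilde\m$, and by strong continuity on $\fM$.
\end{proof}

\section{Construction of hermitian representations}\label{sec:6}

In this section we turn the element $n$ into a hermitian representation. A Lie algebra is {\it finitary} if it is isomorphic to a Lie algebra of finite rank operators. We use two algebraic theorems.
\begin{description}
\item[\rm(F1)] An infinite dimensional simple Lie algebra in characteristic $0$ is finitary if it has a derivation whose square is non-zero and of finite rank (\cite{BF10}).
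\item[\rm(F2)] An infinite dimensional finitary central simple real Lie algebra is the commutator algebra of one of the following (\cite{Ba99}): the finite rank operators of a non-degenerate dual pair over $\R$ or $\bH$, or the finite rank skew operators of a non-degenerate hermitian or skew-hermitian form over $\R$, $\C$ or $\bH$.
\end{description}

\begin{thm}\label{thm:hermitian}
Let $\g$ be an ordered Banach--Lie algebra, $\phi$ a state, and $n\ne0$ an element with $U_nx=\phi(x)n$ for all $x\in\g$. Then there are a hermitian representation $\rho:\g\to\h$ and $\beta\in\h_*$ with $\phi=\beta\circ\rho$.
\end{thm}

\begin{proof}
{\bf Step 1:} We first isolate a simple ideal. Since $n$ is a Jordan element with $U_nd=n$, Lemma~\ref{lem:morozov} provides a triple $(n,h,-q)$. Here $\g^2=\R n$ and $\g^{-2}=\R q$, both $n$ and $q$ lie in $C$, and $\phi(q)=1$. Further, $\phi$ vanishes on $\g^k$ for $k\ne-2$.

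Let $\fl$ be the quotient of $\g$ by the largest ideal contained in $\ker\phi$, which is closed. We keep the notation for the images in $\fl$. Thus $W$ is now an open invariant cone in $\fl$ on which $\phi>0$.

The subalgebra $I$ generated by the $\fl^k$, $k\ne0$, is an ideal with $\fl=I+\fl^0$. Every ideal of $I$ is graded. It is proper if and only if its components of degree $\pm2$ vanish, since otherwise it contains $h$. So $I$ has a largest proper ideal $N$. For $x\in\fl^0$, the ideal $N+[x,N]$ of $I$ is also proper. Hence $N$ is an ideal of $\fl$ contained in $\ker\phi$, and $N=\{0\}$. Thus $I$ is simple, and it is central because its centroid preserves $\R n$. The centralizer of $I$ is an ideal of $\fl$ contained in $\fl^0$, hence trivial.

If $\dim I<\infty$, then $\fl=I$, because all derivations of $I$ are inner. It is hermitian by the Kostant--Vinberg Theorem \cite{Vi80}, and the quotient map has the required properties. From now on let $\dim I=\infty$.

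{\bf Step 2:} By (F1) and (F2), $I$ is a directed union of finite dimensional classical simple Lie algebras $I(V_1)$ of one type, attached to the finite dimensional non-degenerate subspaces $V_1$ of the underlying space $V$ (or pairs of subspaces in the linear case). If $q\in I(V_1)$, then the orbit of $q$ generates a non-trivial invariant cone, because $\phi\ge0$ on it. So $I(V_1)$ is hermitian. This leaves two cases:
\begin{description}
\item[\rm(O)] $V$ is real, with a symmetric form $\la\cdot,\cdot\ra$ having exactly two negative squares.
\item[\rm(S)] $V$ is a right $\K$-vector space with a skew-hermitian form $\la\cdot,\cdot\ra$, linear in the second variable, which has non-zero isotropic vectors.
\end{description}

By Whitehead's Lemma, a derivation of $I$ is given on each $I(V_1)$ by an element of $I$. For large $V_1$, the restriction of this element to $V_1$ is unique, up to $\R i\one$ if $\K=\C$. These restrictions can therefore be patched to a skew operator on $V$. So $\fl$ is a Lie algebra $\hat\fl$ of skew operators on $V$, except that $\fl=\hat\fl/\R i\one$ for $\K=\C$.

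As $n$ spans the top degree, it is a long root vector in $I(V_1)_\C$. Up to the sign of the form, this means
\[ \mbox{(O)}\quad n=v_1\la v_2,\cdot\ra-v_2\la v_1,\cdot\ra,\qquad\qquad\mbox{(S)}\quad n=v_0\la v_0,\cdot\ra, \]
where $v_1,v_2$ span an isotropic plane and $v_0$ is isotropic. From $U_nz=-nzn$ we find $\phi(z)=\la v_1,zv_2\ra$ and $\phi(z)=\la zv_0,v_0\ra$, respectively.

The $b\in I$ for which $z\mapsto\Re\tr(zb)$ is continuous on $\fl$ form an ideal containing $n$, so they exhaust $I$. For $\K=\C$ we identify $\hat\fl$ with the Banach space $\fl\oplus\R$ by means of the functional $\la zu,u\ra$, for one non-isotropic $u$. In all cases it follows that every matrix coefficient $z\mapsto\la zv,w\ra$ is continuous on $\hat\fl$.

{\bf Step 3:} In case (O), write $V=\R^2\oplus V_+$, with the form negative definite on $\R^2$ and positive definite on $V_+$. Every isotropic plane is the graph of an isometry $\R^2\to V_+$, and inner automorphisms act transitively on the orthonormal pairs in $V_+$. For a suitable orthonormal basis $u_1,u_2$ of $\R^2$ we thus have
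\begin{equation}\label{eq:orth}
\la u_1+w_1,\,y(u_2+w_2)\ra\ge0
\end{equation}
for all $y\in W$ and all orthonormal pairs $w_1,w_2\in V_+$. Changing the signs of the $w_i$ and averaging gives $|\la w_1,yw_2\ra|\le\la u_1,yu_2\ra$. Hence $y$, and with it every element of $\fl=W-W$, extends to a bounded operator on $\R^2\oplus\cH$, where $\cH$ is the completion of $V_+$.

The resulting homomorphism into $\mathfrak o(\R^2,\cH)$ is continuous by the Closed Graph Theorem, and the image of $I$ is weak-$*$ dense. The inequalities \eqref{eq:orth} extend to orthonormal pairs in $\cH$ and define a pointed invariant cone. This settles case (O).

{\bf Step 4:} In case (S), put $Q_z(v)=\la zv,v\ra\in\R$ for $z\in\hat\fl$. By Witt's Theorem, the group generated by $\exp I$ is transitive on the non-zero isotropic vectors. Hence
\begin{equation}\label{eq:iso}
Q_y(v)\ge0\quad\mbox{ whenever $v$ is isotropic and $y$ lies over $W$.}
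\end{equation}
We claim that there is $a\in\hat\fl$ with $Q_a\ge0$ such that the space
\[ \hat\fl_a:=\{z\in\hat\fl:\ |Q_z|\le c_zQ_a\mbox{ for some }c_z\} \]
maps onto $\fl$ and contains $u\la u,\cdot\ra$ for each isotropic $u$. The quadratic form of this operator is $|\la u,\cdot\ra|^2$.

If $\K\ne\C$ and $Q_y\ge0$ for all $y\in W$, then any $a\in W$ will do. This covers $\K=\R$.

Let $\K=\bH$, and suppose that $Q_{y_0}(u)<0$ for some $y_0\in W$. Then $u$ is not isotropic, so $V=u\bH\oplus u^\perp$. For $v\in u^\perp$ there is $\alpha\in\bH$ with $\bar\alpha\la u,u\ra\alpha=-\la v,v\ra$. Both vectors $v\pm u\alpha$ are isotropic, so $Q_y(v)+|\alpha|^2Q_y(u)\ge0$ for $y\in W$. Thus $Q_y\ge0$ on $u^\perp$ for all $y$ near $y_0$. On $u^\perp$, every $Q_z$, and in particular every $|\la w,\cdot\ra|^2$, is therefore dominated by a multiple of $Q_{y_0}$. Let $P$ be the projection onto $u^\perp$. Then $a=Py_0P+u\la u,\cdot\ra$ lies in $y_0+I$, and $\hat\fl_a=\hat\fl$ follows from
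\[ Q_z(v+u\alpha)=Q_z(v)+2\Re\la zu\alpha,v\ra+|\alpha|^2Q_z(u). \]

For $\K=\C$ we use an argument of Krein and \v Smul'jan (cf.\ \cite[Ch.~II]{Bg74}). The form $\gamma=Q_{i\one}$ is indefinite. If $\gamma(v)=1=-\gamma(w)$, then $v\pm w$ are both isotropic after multiplying $w$ by a suitable phase. So $Q_y(v)+Q_y(w)\ge0$ for $y$ over $W$. Hence the real $t$ with $Q_y\ge t\gamma$ form a non-empty compact interval. In other words, the lifts with $Q\ge0$ of an element of $W$ form a non-empty compact segment. Fix $y_0\in W$ and let $a$ be the midpoint of its segment. Every $a'$ in this segment satisfies $Q_{a'}\le2Q_a$. If $Q_z\ge0$ and $\eps>0$ is small, then $y_0-\eps z$ has a lift $z'$ with $Q_{z'}\ge0$, and
\[ \eps Q_z\le Q_{z'+\eps z}\le2Q_a. \]
So $\hat\fl_a$ contains every $z$ with $Q_z\ge0$, and the claim follows.

{\bf Step 5:} Next we show that $\hat\fl$ acts boundedly with respect to $Q_a$. The kernel $V_0$ of $h$ on $V$ has $\K$-codimension $2$, and $u\mapsto u\la v_0,\cdot\ra+v_0\la u,\cdot\ra$ is a real linear bijection of $V_0$ onto the Banach space $\fl^1$. This turns $V$ into a real Banach space on which, by Step~2, all functionals $\la w,\cdot\ra$ are continuous. The form is then jointly continuous, and every skew operator is bounded on $V$ by the Closed Graph Theorem.

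Put $(v,w)_+=\la av,w\ra$. The isotropic vectors span $V$, so by Step~4 all functionals $\la u,\cdot\ra$ are continuous for this semidefinite form. In particular it is definite. Let $\cH_a$ be the completion. For $z\in\hat\fl_a$ and small $\eps\ge0$, the operator $y=a+\eps z$ is skew for the equivalent scalar product $\la yv,w\ra$. By the Krein--Lax Lemma (\cite{La54}), a bounded operator on a Banach space which is skew for a continuous scalar product is bounded for that scalar product. So every element of $\hat\fl$ extends to a bounded operator on $\cH_a$, and $a$ is skew-adjoint.

{\bf Step 6:} For $u\in V$ write $\la u,\cdot\ra=(u^\sharp,\cdot)_+$ with $u^\sharp\in\cH_a$. Then
\[ (au^\sharp,w)_+=-\la u,aw\ra=(u,w)_+\quad\mbox{ for }\quad w\in V, \]
so that $u=au^\sharp$. Thus $V\subseteq a\cH_a$. In particular $a$ has dense range, hence is injective. For $z\in\hat\fl$, the skewness of $z$ and $a$ gives $(zau,w)_+=(u,zaw)_+$, i.e., $za=-az^*$ on $\cH_a$. So $z$ is also bounded on the Hilbert space $a\cH_a=|a|\cH_a$ with the norm $\|a^{-1}v\|_+$. By interpolation, $z$ is bounded on
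\[ \cH:=|a|^{1/2}\cH_a,\qquad(v,w):=(|a|^{-1/2}v,|a|^{-1/2}w)_+. \]
The space $V$ is dense in $\cH$, since it contains $aV$. On $V$ we have $\la v,w\ra=(a^{-1}v,w)_+=(jv,w)$, where $j=|a|a^{-1}$ satisfies $j^*=j^{-1}=-j$.

We thus obtain a homomorphism of $\fl$ into a factor of type (H2). It is continuous by the Closed Graph Theorem, the image of $I$ is weak-$*$ dense, and $\phi$ is a vector functional. It remains to consider the cone. Let $v\ne0$ be isotropic in $\cH$. Choose $w_k\to v$ in $V$ and an isotropic $u\in V$ with $\la v,u\ra\ne0$. The vectors $w_k-\frac12u\la w_k,u\ra^{-1}\la w_k,w_k\ra$ are isotropic and tend to $v$. So \eqref{eq:iso} extends to all isotropic vectors of $\cH$, and these inequalities define a pointed invariant cone.
\end{proof}

To return from $\fM$ to $\g$ without losing the density of the range, we need the following observation.

\begin{lem}\label{lem:restrict}
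Let $\rho:\g^s\to\h$ be a hermitian representation such that $\beta\circ\rho$ is normal for some non-zero $\beta\in\h_*$. Then $\rho|_\g$ is a hermitian representation.
\end{lem}

\begin{proof}
Let $X$ be the set of all $\xi\in\h_*$ for which $\xi\circ\rho$ is strongly continuous on bounded sets. This is a non-zero closed subspace which is invariant under $\rho(\g^s)$. Its annihilator is weak-$*$ closed and normalized by a weak-$*$ dense subalgebra, so it is a proper ideal of $\h$. Hence $X=\h_*$, and $\rho(\g)$ is weak-$*$ dense in $\rho(\g^s)$.
\end{proof}

\begin{thm}\label{thm:existence}
Let $\g$ be an ordered Banach--Lie algebra satisfying {\rm(N)}, and let $\fr$ be the common kernel of its hermitian representations. Then $\Spec(\ad x)\subseteq i\R$ for all $d\in W$ and $x\in\fr+\R d$.
\end{thm}

\begin{proof}
Otherwise Theorem~\ref{thm:extremal} applies with $\fa=\fr$, after rescaling $d$. Theorem~\ref{thm:hermitian} then yields a hermitian representation $\rho$ of $\fM$ with $\phi=\beta\circ\rho$. Applying Lemma~\ref{lem:restrict} twice along \eqref{eq:chain}, we see that $\rho|_\g$ is hermitian. This contradicts $\phi(\fr)\ne\{0\}$.
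\end{proof}

\section{The structure theorem and its applications}\label{sec:7}

In this section we analyze the ideal $\fr$. The first lemma is a version of G\aa rding's convexity theorem for hyperbolic polynomials (\cite{Ga59}).

\begin{lem}\label{lem:seminorm}
Let $E$ be a subspace of a Banach--Lie algebra with $\Spec(\ad x)\subseteq i\R$ for all $x\in E$. Then $r$ is a seminorm on $E$.
\end{lem}

\begin{proof}
The function $f(z)=\max\Re\Spec(\ad z)$ on $E_\C$ is positively homogeneous and bounded by $c\|z\|$. It is the logarithm of the spectral radius of $e^{\ad z}$, hence plurisubharmonic by Vesentini's Theorem (\cite[Thm.~3.4.7]{Au91}). For $x,y\in E$ we have $f(x)=0$ and $f(iy)=r(y)$.

The subharmonic function $\zeta\mapsto f(x+\zeta y)$ vanishes on $\R$, and $\limsup_{t\to\infty}f(x+ity)/t\le r(y)$ by upper semicontinuity. We apply the Phragm\'en--Lindel\"of Principle to $f(x+\zeta y)-(r(y)+\eps)\Im\zeta$, first in the two upper quadrants and then in the upper half plane. This gives $f(x+iy)\le r(y)$. For $y,w\in E$ it follows that
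\[ r(y)\le\frac1{2\pi}\int_0^{2\pi}f(iy+e^{i\theta}w)\,d\theta\le\frac1{2\pi}\int_0^{2\pi}r(y+w\sin\theta)\,d\theta. \]
So on every line segment, the difference of the upper semicontinuous function $r$ and an affine function attains its maximum at an endpoint. Hence $r$ is convex.
\end{proof}

\begin{thm}[Structure Theorem]\label{thm:main}
Let $\g$ be a Banach--Lie algebra containing a pointed closed invariant convex cone with interior points. Then there are closed ideals $\n\subseteq\fr\subseteq\g$ with the following properties:
\begin{description}
\item[\rm(i)] $\n$ is the largest nilpotent ideal of $\g$, and $[\n,\n]$ is central in $\g$.
\item[\rm(ii)] $\fr/\n$ carries a continuous norm which is invariant under all inner automorphisms of $\g$.
\item[\rm(iii)] $\fr$ is the common kernel of the hermitian representations of $\g$. Thus $\g/\fr$ is a subdirect product of weak-$*$ dense subalgebras of hermitian factors.
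\end{description}
\end{thm}

\begin{proof}
We define $\fr$ by (iii).

{\bf Step 1:} Suppose first that (N) holds. By Theorem~\ref{thm:existence} and Lemma~\ref{lem:seminorm}, $r$ is a continuous seminorm on $\fr+\R u$ for every $u\in W$. As $r$ is invariant, $\n:=\{x\in\fr:r(x)=0\}$ is a closed ideal of $\g$, and (ii) holds.

Let $x\in\n$ and $d,w\in W$, and put $y(t)=e^{t\ad x}d$. Then $y(t)+w\in d+w+\n$, so $r(y(t)+w)=r(d+w)$ does not depend on $t$. Lemma~\ref{lem:key} with $u=y(t)+w$ gives
\[ \|[y(t),w]\|_d\le c_w(1+\|y(t)\|_d)^{1/2}. \]
By linearity, such an estimate holds for every $w\in\g$. For $w=x$ it is a differential inequality which implies $\|y(t)\|_d=O(t^2)$. Hence $\|[y(t),w]\|_d=O(|t|)$ for all $w$. For $\lambda\in S$, the entire function $\lambda([y(t),w])$ has exponential type $0$, so it is a polynomial of degree at most $1$. This means that $(\ad x)^2d$ is central. As $d\in W$ was arbitrary, $(\ad x)^2\g$ is central.

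Now let $x,x'\in\n$ and put $A=\ad x$, $A'=\ad x'$. By polarization, $TA^2=T(AA'+A'A)=0$ for all $T\in\ad\g$. For $z=[x,x']$ we obtain
\[ (\ad z)^2=2(\ad z)AA'=2AA'AA'-2A'A^2A'=-2A^3A'^2=0. \]
For $w\in C$, the line $e^{t\ad z}w=w+t[z,w]$ lies in the pointed closed cone $C$. So $[z,w]=0$, and $z$ is central.

{\bf Step 2:} In general, Step~1 applies to $\tilde\g$ and gives ideals $\tilde\n\subseteq\tilde\fr$. Hermitian representations of $\tilde\g$ restrict to hermitian representations of $\g$, so $\fr\subseteq\tilde\fr$. For $\n:=\fr\cap\tilde\n$, the commutator $[\n,\n]$ is central, and the spectral radius of $\tilde\g$ provides the norm in (ii).

Finally, let $\fa$ be a nilpotent ideal of $\g$. For a hermitian representation $\rho$, the weak-$*$ closure of $\rho(\fa)$ is a nilpotent ideal of a hermitian factor, hence trivial. So $\fa\subseteq\fr$. The elements of $\fa$ are ad-nilpotent on $\g$, and by density on $\tilde\g$. Therefore $\fa\subseteq\n$.
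\end{proof}

\begin{cor}[Kostant--Vinberg Theorem for Banach--Lie algebras]\label{cor:simple}
Let $\g$ be a topologically simple Banach--Lie algebra containing a non-empty open invariant convex cone different from $\g$. Then $\g$ carries a continuous invariant norm, or it embeds continuously as a weak-$*$ dense subalgebra into a hermitian factor.
\end{cor}

\begin{proof}
The closure $C$ of the cone is proper, so the closed ideal $C\cap-C$ is trivial. Theorem~\ref{thm:main} applies with $\n=\{0\}$. If $\fr=\g$, we have an invariant norm. Otherwise there is a hermitian representation, and it is injective.
\end{proof}

The first alternative is excluded as soon as $\g$ contains a non-zero ad-nilpotent element, for instance if it contains a copy of $\mathfrak{sl}_2(\R)$.

\begin{cor}\label{cor:semibounded}
Let $G$ be a Banach--Lie group having a semibounded unitary representation $\pi$ for which ${\tt d}\pi$ is injective. Then $\g$ has closed ideals $\n\subseteq\fr$ satisfying {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{thm:main}}, such that $\g/\fr$ is a subdirect product of weak-$*$ dense subalgebras of hermitian factors, with continuous projections.
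\end{cor}

\begin{proof}
The cone $C=\{(x,t)\in\g\oplus\R: i\,{\tt d}\pi(x)\le t\one\}$ is closed, convex and invariant, and it has interior points. The ideal $C\cap-C$ consists of the pairs with $i\,{\tt d}\pi(x)=t\one$, so it intersects $\g$ trivially. The quotient by this ideal is an ordered Banach--Lie algebra isomorphic to $\g$ or to $\g\oplus\R$. In the second case the summand $\R$ lies in the nilradical and can be discarded.
\end{proof}

\begin{rem}\label{rem:lcs}
Theorem~\ref{thm:main} extends beyond Banach spaces. Let $G$ be a locally convex Lie group with an exponential function, and let $C\subseteq\g$ be a pointed closed $\Ad(G)$-invariant convex cone with interior points. Suppose that, for some continuous seminorm $\nu$, all functions $t\mapsto\lambda(\Ad(\exp tx)w)$, $\lambda\in\g'$, are entire of exponential type at most $\nu(x)$. Then Lemmas~\ref{lem:key} and \ref{lem:growth}(i)--(iii) hold with $\nu$ in place of $r$. So Proposition~\ref{prop:completion} still produces an ordered Banach--Lie algebra $\tilde\g$, and Step~2 of the proof of Theorem~\ref{thm:main} applies verbatim.
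\end{rem}

\begin{ex}
(a) The inclusion $\mathfrak{sp}_{\rm res}(\cH)\to\mathfrak{sp}(\cH)$ of the restricted symplectic Lie algebra is a hermitian representation whose range is not norm dense.

(b) The Lie algebra $C^1(\mathbb S^1,\mathfrak u_2(\C))$, ordered pointwise, has a continuous invariant norm, but none which defines its topology. This is why (ii) only asserts continuity of the norm.

(c) The Lie algebra of smooth vector fields on $\mathbb S^1$ is topologically simple and contains the open invariant cone of positive vector fields. It has no invariant norm, because it contains $\mathfrak{sl}_2(\R)$. It does not embed into a Banach--Lie algebra, because the rotation field has unbounded adjoint spectrum. So the spectral assumption in Remark~\ref{rem:lcs} cannot be dropped.
\end{ex}

\section{Perspectives}\label{sec:8}

\begin{prob}
(Existence of representations) Corollary~\ref{cor:semibounded} is a necessary condition. Which weak-$*$ dense Banach--Lie subalgebras of a hermitian factor have a central extension with a faithful semibounded representation? The results of \cite{Ne12} suggest a Hilbert--Schmidt condition with respect to a suitable Cartan involution.
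\end{prob}

\begin{prob}
(Unbounded derivations) The semidirect products $N\rtimes\R$ discussed in \cite{Ne10a}, where $\R$ acts only continuously on the Banach--Lie group $N$, are not covered by Remark~\ref{rem:lcs}. They include the affine Kac--Moody groups. Is there a structure theorem for invariant cones in this class, with a fourth layer built from loop algebras?
\end{prob}

\end{document}
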